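\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\newcommand\bea{\begin{eqnarray}}
\newcommand\eea{\end{eqnarray}}
\newcommand\up{\uparrow}
\newcommand\dn{\downarrow}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}
\title{Exclusion statistics in three dimensions from the s-wave inverse
square interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a three-dimensional gas of spin-1/2 fermions in which opposite spins
interact through the Calogero potential $g(g-1)/r^2$, acting in the relative
s-wave only. On the evidence of the second virial coefficient, this
interaction has been proposed as a source of Fractional Exclusion Statistics
(FES) in cold atoms. We treat the many-body problem. The gas is proved to be
stable for all particle numbers when $g>1/2+1/\sqrt8$. At every temperature
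and polarisation, its pressure in the thermodynamic limit is proved to equal
that of an ideal Haldane-Wu gas up to an error
$O((g-1)^2\ln|g-1|^{-1})$. The statistical parameter is $2g-1$. Explicit
bounds give the same result for the ground state of the attractive gas. A
closed-form calculation of the third virial coefficient shows that the
equivalence ends at second order in $g-1$. It does not extend to unitarity.
\end{abstract}
\pacs{03.75.Ss, 05.30.-d, 05.30.Pr}
\maketitle

\section{Introduction}

The interaction in a Fermi gas at a Feshbach resonance has no length scale.
An ideal gas obeying the fractional exclusion statistics (FES) of
Haldane~\cite{haldane} and Wu~\cite{wu} has none either, and it has been used
to model the thermodynamics at unitarity~\cite{bms07,qin}. Bhaduri, Murthy and
Srivastava~\cite{bms} proposed a microscopic reason. They replaced the
resonant interaction by an inverse square potential confined to the s-wave,
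and fixed the statistical parameter at $1-1/\sqrt2$ from the second virial
coefficient. Their calculation involves two particles. The step to a dense
three-dimensional gas was made by analogy with one dimension. It gives
$\xi\simeq0.44$ for the ratio of the ground state energy to that of the free
gas, whereas later work finds $\xi\simeq0.37$--$0.38$~\cite{carlson,ku}.

Whether such an interaction produces FES in three dimensions at all has
remained open. Murthy and Shankar~\cite{shankar} identified scale-invariant
phase shifts as the mechanism behind FES. The exact realisations, such as the
Calogero-Sutherland model~\cite{csm} and anyons in the lowest Landau
level~\cite{ouvry}, are one-dimensional or effectively so. In two dimensions
there are mean-field derivations~\cite{twod} and numerical
evidence~\cite{zhang}. In any dimension, mean-field theory can be rewritten in
the language of FES if the statistical parameters are allowed to couple
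different energies~\cite{anghel}. We know of no derivation of the Haldane-Wu
equation of state, with a single constant parameter, from a pair interaction
in three dimensions. Here we give one, to first order in the coupling, for the
interaction of ref.~\cite{bms}. We also show that first order is the limit of
its validity.

In units with $\hbar^2/2M=1$, where $M$ is the mass of an atom, the
Hamiltonian is
\beq
\fl H=K+2\lambda V,\qquad K=\sum_i p_i^2,\qquad
V=\sum_{i\in\up}\sum_{j\in\dn}\frac{\Pi_{ij}}{r_{ij}^2},\qquad
\lambda=g(g-1).
\label{ham}
\eeq
Here $\Pi_{ij}$ projects on zero relative angular momentum of the pair. We use
the regular boundary condition, so that $g=\frac12+\sqrt{\frac14+\lambda}$,
and $g=1$ is the free gas. The wave functions vanish on and outside the walls
of a cube of side $L$. The pressure $P$ means any limit point of
$(\beta L^3)^{-1}\ln Z$ as $L\to\infty$, where $Z$ is the grand partition
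function at fugacities $z_\sigma=e^{\beta\mu_\sigma}$. The same convention
applies to $\xi$, at fixed and equal densities of the two spins.

For comparison, take the ideal FES gas whose two species are fermions with
mutual statistical parameter $\alpha$. With $x_\sigma=z_\sigma e^{-\beta p^2}$,
Wu's equations~\cite{wu} can be written as
\beq
\fl \beta P_{\rm FES}(\alpha)=\int\frac{d^3p}{(2\pi)^3}\ln(\Xi_\up\Xi_\dn),
\qquad \Xi_\up=1+x_\up\Xi_\dn^{-\alpha},\qquad
\Xi_\dn=1+x_\dn\Xi_\up^{-\alpha}.
\label{fes}
\eeq
For $z_\up=z_\dn$, the substitution $\Xi=1+1/w$ gives $w^G(1+w)^{1-G}=1/x$
with $G=1+\alpha$. This is the one-parameter gas of refs.~\cite{bms07,bms},
which has $\xi=G^{2/3}$. Our results are as follows.

\medskip\noindent
(A) {\it For all particle numbers, $0\le V\le4K$. Thus $H$ lies between two
positive multiples of $K$ whenever $\lambda>-1/8$.}

\medskip\noindent
(B) {\it For $-3/40\le\lambda<0$,}
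\beq
1+\frac43\lambda-\frac{20}{9}\lambda^2\left(4+\ln\frac{3}{4|\lambda|}\right)
\le\xi\le1+\frac43\lambda .
\label{resB}
\eeq

\noindent
(C) {\it For every $0<\beta<\infty$ and all $\mu_\up,\mu_\dn$ there are
constants $C$ and $\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$,}
\beq
|P-P_{\rm FES}(\alpha)|\le C\lambda^2\ln\frac1{|\lambda|},
\qquad \alpha=2(g-1).
\label{resC}
\eeq

\noindent
(D) {\it At order $(g-1)^2$ of the perturbation series, no choice of $\alpha$
reproduces both the second and the third virial coefficient.}

\medskip
Since $g-1=\lambda-\lambda^2+O(\lambda^3)$, both (B) and (C) identify the
statistical parameter as $G=2g-1$, in place of the value $G=g$ assumed in
ref.~\cite{bms}. The main result is (C). It covers attraction and repulsion,
and the degenerate as well as the dilute gas. Its proof assumes no convergence
of the virial or the perturbation series.

The s-wave projection is essential in (A). Without it, the best constant for
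$N$ fermions grows as $N^{1/3}$~\cite{hardy}. Stability for all particle
numbers has recently been proved for the zero-range interaction by
Goto~\cite{goto}, by means of Lieb's spin-reflection argument for the Hubbard
model~\cite{lieb}. The interaction in Eq.~(\ref{ham}) is nonlocal and of
infinite range, and is not covered by that work.

Section 2 deals with two particles, and shows that $V$ is exactly an average
of Hubbard interactions on Gaussian wave packets. Everything in sections 3 and
4 rests on this formula. Section 3 proves (A) and (B), and section 4 proves
(C). Section 5 derives (D) and returns to the unitary gas. Throughout, $C$
denotes a constant that may change from line to line.

\section{Two-body spectrum and Gaussian wave packets}

Define the cluster coefficients by
$\beta P=(4\pi\beta)^{-3/2}\sum b_{jl}z_\up^jz_\dn^l$. In a harmonic trap, the
relative s-wave levels of a pair are $E_n=(2n+g+\frac12)\hbar\omega$, and the
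other partial waves are free. With $y=\beta\hbar\omega$,
\beq
\sum_n\left(e^{-\beta E_n}-e^{-\beta E_n^0}\right)
=\frac{e^{-(g+1/2)y}-e^{-3y/2}}{1-e^{-2y}}\to\frac{1-g}{2}
\qquad(y\to0).
\label{trace}
\eeq
In the homogeneous gas the centre of mass supplies a factor $2^{3/2}$, so
\beq
b_{11}=\sqrt2\,(1-g).
\label{b11}
\eeq
The irregular solution with $g=0$ has the unitary spectrum~\cite{busch,bms},
and Eq.~(\ref{b11}) then gives the known value $b_{11}=\sqrt2$~\cite{ho}.

The semiclassical result of ref.~\cite{bms} for the limit (\ref{trace}) is
$(1-g)/\sqrt2$. The extra $\sqrt2$ comes from using the thermal wavelength of
the mass $M$, rather than of the reduced mass, for the relative motion. It is
the origin of the number $1-1/\sqrt2$.

In Eq.~(\ref{fes}), the part of $\ln(\Xi_\up\Xi_\dn)$ that is linear in
$x_\dn$ is
\[
x_\dn(1+x_\up)^{-\alpha}\left(1-\frac{\alpha x_\up}{1+x_\up}\right)
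=x_\dn\left(1-2\alpha x_\up+\frac32\alpha(\alpha+1)x_\up^2+\dots\right).
\]
Hence (see ref.~\cite{isakov} for the general multispecies expansion)
\beq
b_{11}^{\rm FES}=-\frac{\alpha}{\sqrt2},\qquad
b_{21}^{\rm FES}=\frac{\alpha(\alpha+1)}{2\sqrt3}.
\label{bfes}
\eeq
The only candidate for the statistical parameter is therefore
$\alpha=2(g-1)$.

To go beyond two particles we rewrite the interaction. Two particles in the
same Gaussian orbital are in a relative s-state. Consider the normalised
packets
\beq
\hat f(p)=(\pi s)^{-3/4}
\exp\left[-(1-i\tau)\frac{(p-k)^2}{2s}-ip\cdot x\right],
\eeq
labelled by a position $x$, a momentum $k$, a width $s>0$ and a real chirp
$\tau$, with the measure
\beq
d\nu=ds\;\frac{d\tau}{\pi(1+\tau^2)}\;\frac{d^3x\,d^3k}{(2\pi)^3}.
\eeq
At fixed $s$ and $\tau$ they resolve the identity:
$\int|f\rangle\langle f|\,d^3x\,d^3k/(2\pi)^3=1$. For any orbital $f$,
normalised or not, let $n_\sigma(f)=a_\sigma^\dagger(f)a_\sigma(f)$. Fermi
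statistics gives $0\le n_\sigma(f)\le\|f\|^2$. We claim that
\beq
V=\int d\nu\;n_\up(f)\,n_\dn(f).
\label{hub}
\eeq
This is a phase-space counterpart of the Fefferman-de la Llave decomposition
of a local potential~\cite{fdl}, built from the standard squeezed coherent
states~\cite{perelomov}.

Both sides are sums over pairs, so it is enough to consider one pair. Let
$Q=p_1+p_2$ and $\kappa=(p_1-p_2)/2$. The kernel of $1/r^2$ in relative
momentum is $1/(4\pi|\kappa-\kappa'|)$. Averaging over directions, the kernel
of $\Pi/r^2$ is
\beq
\frac{\delta(Q-Q')}{4\pi\max(|\kappa|,|\kappa'|)}.
\label{kernel}
\eeq
On the right of Eq.~(\ref{hub}),
\[
\hat f(p_1)\hat f(p_2)=(\pi s)^{-3/2}
\exp\left[-\frac{1-i\tau}{s}\left(\frac{(Q-2k)^2}{4}+\kappa^2\right)
-iQ\cdot x\right].
\]
Integrating the projector on this state over $x$ and $k$ gives
\[
\delta(Q-Q')\,(2\pi s)^{-3/2}\,e^{-(\kappa^2+\kappa'^2)/s}\,
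e^{i\tau(\kappa^2-\kappa'^2)/s}.
\]
The $\tau$ integral turns the last factor into
$e^{-|\kappa^2-\kappa'^2|/s}$. With $m=\max(|\kappa|,|\kappa'|)$, what remains
is $\int_0^\infty ds\,(2\pi s)^{-3/2}e^{-2m^2/s}=1/(4\pi m)$. This agrees with
Eq.~(\ref{kernel}) and proves Eq.~(\ref{hub}).

We shall also need the distribution $G_s(p)=(\pi s)^{-3/2}e^{-p^2/s}$, for
which $|\hat f(p)|^2=G_s(p-k)$. It satisfies
\beq
\int_0^\infty ds\,(G_s*G_s)(p)
=\int_0^\infty ds\,\frac{e^{-p^2/2s}}{(2\pi s)^{3/2}}=\frac1{2\pi|p|}.
\label{coul}
\eeq

\section{Stability and the ground state energy}

We first bound one term of Eq.~(\ref{hub}). Let $\psi$ be a normalised state
with fixed particle numbers, and let $\gamma_\sigma$ be its one-body density
matrices, defined by $\av{f,\gamma_\sigma f}=\av{n_\sigma(f)}$. Then, for every
orbital $f$,
\beq
\av{n_\up(f)n_\dn(f)}\le
\av{f,\gamma_\up^{1/2}f}\,\av{f,\gamma_\dn^{1/2}f}.
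\label{root}
\eeq

The first step of the proof is the Cauchy-Schwarz step of the spin-reflection
method~\cite{lieb,goto}. Write the Schmidt decomposition
$\psi=\sum_jc_j\phi_j^\up\otimes\phi_j^\dn$ with $c_j\ge0$, and let
$\rho_\sigma$ be the reduced state of spin $\sigma$. Then
\[
\fl \av{n_\up n_\dn}=\sum_{jl}c_jc_l(n_\up)_{jl}(n_\dn)_{jl}
\le\prod_\sigma\left[\Tr\rho_\sigma^{1/2}n_\sigma\rho_\sigma^{1/2}n_\sigma
\right]^{1/2}
=\prod_\sigma\|a_\sigma(f)\rho_\sigma^{1/4}\|_4^2,
\]
where $\|\cdot\|_q$ is the Schatten norm. Dropping the spin label, we must
show that $\|a(f)\rho^{1/4}\|_4\le\|\gamma^{1/4}f\|$. Both sides are
continuous in $f$, and neither depends on the component of $f$ in the kernel
of $\gamma$. We may therefore take $f$ to be a finite combination of
eigenvectors of $\gamma$ with positive eigenvalues. Since $a(f)$ is antilinear
in $f$, the operator
\[
F(\zeta)=a\left(\gamma^{(1-2\bar\zeta)/4}f\right)\rho^{\zeta/2}
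\]
is bounded and analytic in the strip $0<{\rm Re}\,\zeta<1$. On
${\rm Re}\,\zeta=0$ its operator norm is at most $\|\gamma^{1/4}f\|$, because
$\|a(h)\|=\|h\|$. On ${\rm Re}\,\zeta=1$ its Hilbert-Schmidt norm equals
$\|\gamma^{1/4}f\|$, because $\|a(h)\rho^{1/2}\|_2=\|\gamma^{1/2}h\|$. The
three-lines theorem for Schatten classes~\cite{simon} bounds $\|F(1/2)\|_4$ by
the geometric mean of these two bounds. This proves Eq.~(\ref{root}).

Next we integrate over the packets. For a positive function $\varphi(p)$, put
\beq
U(p)=\int\frac{\varphi(p')\,d^3p'}{2\pi|p-p'|},\qquad
u(p)=\frac{U(p)}{\varphi(p)}.
\eeq
Every self-adjoint Hilbert-Schmidt operator $A$ then satisfies
\beq
\int d\nu\,\av{f,Af}^2\le\Tr\left[u(p)A^2\right].
\label{schur}
\eeq
To see this, write $p_\pm=p\pm q/2$ and let $A_q(p)=|A(p_+,p_-)|$ be the
modulus of the momentum kernel. We have
$|\hat f(p_+)\hat f(p_-)|=G_s(p-k)e^{-q^2/4s}\le G_s(p-k)$. Use Plancherel's
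theorem for the $x$ integral, insert this bound, and integrate over $k$,
$\tau$ and $s$ with Eq.~(\ref{coul}). The result is
\[
\int d\nu\,\av{f,Af}^2\le
\int d^3q\int d^3p\,d^3p'\,\frac{A_q(p)A_q(p')}{2\pi|p-p'|}.
\]
Let $\Phi(p)=[\varphi(p_+)\varphi(p_-)]^{1/2}$, and use
\[
2A_q(p)A_q(p')\le A_q(p)^2\frac{\Phi(p')}{\Phi(p)}
+A_q(p')^2\frac{\Phi(p)}{\Phi(p')}.
\]
By the Cauchy-Schwarz inequality,
\[
\frac1{\Phi(p)}\int\frac{\Phi(p')\,d^3p'}{2\pi|p-p'|}
\le[u(p_+)u(p_-)]^{1/2}\le\frac{u(p_+)+u(p_-)}2,
\]
and Eq.~(\ref{schur}) follows.

Now bound the right side of Eq.~(\ref{root}) by half the sum of the squares,
and apply Eq.~(\ref{schur}) with $A=\gamma_\sigma^{1/2}$. Since $\psi$ is
arbitrary, we obtain the operator inequality
\beq
V\le\frac12\sum_iu(p_i),
\label{onebody}
\eeq
where the sum runs over both spins. (An energy quadratic in $\gamma^{1/2}$ is
familiar from M\"uller's functional in quantum chemistry~\cite{muller}.) For
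$\varphi=|p|^{-5/2}$ one finds $U=8|p|^{-1/2}$ and $u=8p^2$. Hence $V\le4K$,
which is (A). The constant cannot be lowered below 2, the sharp Hardy constant
for a single pair.

For (B), let $\ell=|\lambda|\le3/40$ and choose units with $k_F=1$. By
Eq.~(\ref{onebody}), $H\ge\sum_i\epsilon(p_i)$ with $\epsilon=p^2-\ell u$. Put
$b=4\ell/3\le1/10$ and take
\beq
\varphi(p)=1\quad(p\le1),\qquad
\varphi(p)=\frac{b}{p^{1/2}(p^2-1+b)}\quad(p>1).
\eeq
Then $U=2(J/p+R)$, where $J(p)=\int_0^p\varphi\,t^2dt$ and
$R(p)=\int_p^\infty\varphi\,t\,dt$. In particular,
\beq
R_1\equiv R(1)=b\sum_{j\ge0}\frac{(1-b)^j}{2j+1/2}
\le b\left(2+\frac12\ln\frac1b\right)<\frac13 .
\label{R1}
\eeq
Inside the Fermi sphere $u=U=1-p^2/3+2R_1$, so $\epsilon$ is increasing there.

Outside the sphere $p^{5/2}\varphi$ decreases, which gives $R\le2p^2\varphi$
and so $(pR-J)'=R-2p^2\varphi\le0$. At $p=1$ we have $pR-J=R_1-1/3<0$. Hence
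$(p^{1/2}U)'=p^{-3/2}(pR-J)<0$ for all $p>1$, and $U(p)\le U(1)p^{-1/2}$. Let
$\theta=\ell U(1)/b$, which is at most 1 because $U(1)\le4/3$. It follows that
\[
\epsilon(p)\ge p^2-\theta(p^2-1+b)\ge1-\theta b=\epsilon(1)\qquad(p>1).
\]
In the cube, the momentum density of each spin is at most $L^3/(2\pi)^3$, by
the Pauli principle and Bessel's inequality~\cite{berezin}. The expectation of
$\sum_i\epsilon(p_i)$ is therefore at least its value for two filled Fermi
spheres, which is $3/5-\ell(4/5+2R_1)$ per particle. Dividing by $3/5$ and
using Eq.~(\ref{R1}) gives the lower bound in Eq.~(\ref{resB}).

For the upper bound we use the free ground state as a trial state. We
calculate $\av V_0$ at once for this state and for the free Gibbs state. The
two spins are independent in both, so the integrand of Eq.~(\ref{hub}) is
$m_\up m_\dn$, with $m_\sigma=\av{f,\gamma_\sigma f}\in[0,1]$. Let
$n_\sigma^0(p)$ be the Fermi distribution. Fix $s$ and $\tau$, and put $x=Ly$.
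For $y$ inside the unit cube the walls recede from the packet as $L\to\infty$,
and the Dirichlet Laplacian converges to the free one in the strong resolvent
sense. Thus $m_\sigma\to(n_\sigma^0*G_s)(k)$.

The integral $\int m_\sigma\,d^3y\,d^3k/(2\pi)^3$ is the particle density,
which converges to the integral of this limit over the unit cube. By
Scheff\'e's lemma the convergence holds in $L^1$. Since $m_\sigma\le1$, the
integral of $m_\up m_\dn$ converges as well. Fatou's lemma in $(s,\tau)$ and
Eq.~(\ref{coul}) now give
\beq
\liminf_{L\to\infty}\frac{\av V_0}{L^3}\ge
I\equiv\int\frac{d^3p\,d^3p'}{(2\pi)^4}\,
\frac{n^0_\up(p)\,n^0_\dn(p')}{|p-p'|}.
\label{hartree}
\eeq
For two Fermi spheres with $k_F=1$, $I$ is $4/5$ times the density of one
spin. As $\lambda<0$, the energy per particle is at most $3/5+4\lambda/5$.
This completes the proof of (B).

\section{The equation of state at finite temperature}

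The reason why FES appears can be read off from Eq.~(\ref{hartree}). Its
kernel is the Coulomb potential in momentum space. By Newton's theorem the
angular average is $1/\max(p,p')$, so a pair contributes according to which of
its two particles has the higher energy. Moreover,
$\int_p^\infty n^0_\sigma(p')\,p'dp'=\ln(1+x_\sigma)/2\beta$. Splitting the
integral into the regions $p'>p$ and $p'<p$ gives
\beq
\beta I=\int\frac{d^3p}{(2\pi)^3}
\left[n^0_\up\ln(1+x_\dn)+n^0_\dn\ln(1+x_\up)\right].
\label{newton}
\eeq
For $|\alpha|<1$, Eqs.~(\ref{fes}) define a contraction in the variables
$\ln\Xi_\sigma$. Their solution is
$\ln\Xi_\up=\ln(1+x_\up)-\alpha n^0_\up\ln(1+x_\dn)+O(\alpha^2)$, and similarly
for the other spin, with a remainder that has Gaussian decay in $p$. Comparing
with Eq.~(\ref{newton}),
\beq
P_{\rm FES}(\alpha)=P_0-\alpha I+O(\alpha^2),
\eeq
where $P_0$ is the free pressure. Since $2(g-1)=2\lambda+O(\lambda^2)$, result
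(C) is equivalent to
\beq
P=P_0-2\lambda I+O(\lambda^2\ln|\lambda|^{-1}).
\label{goal}
\eeq
The difficulty is that $L\to\infty$ is taken first. We follow Seiringer's
strategy~\cite{seiringer} of controlling correlations by the relative entropy.
The estimates themselves come from Eq.~(\ref{hub}).

Let $\rho_0$ be the free Gibbs state and $Z_0$ its partition function. For a
state $\rho$ of finite energy in the cube, write
$S=\Tr\rho(\ln\rho-\ln\rho_0)$ and $\delta X=\av X_\rho-\av X_0$. The Gibbs
variational principle reads
\beq
\ln Z-\ln Z_0+2\beta\lambda\av V_0
=\sup_\rho\,[-2\beta\lambda\,\delta V-S].
\label{gibbs}
\eeq
The choice $\rho=\rho_0$ shows that the right side is non-negative. We bound
it from above by treating high and low momenta separately.

\subsection{High momenta}

Let $\chi$ project on momenta in the cube $[-\Lambda,\Lambda]^3$, and put
$\bar\chi=1-\chi$. Let $K_>=K_>^\up+K_>^\dn=\sum_ip_i^2\bar\chi(p_i)$, and let
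$V_<$ be Eq.~(\ref{hub}) with $f$ replaced by $\chi f$. Inserting
$f=\chi f+\bar\chi f$ in $a_\up(f)a_\dn(f)$ produces the term that belongs to
$V_<$ and three others.

For the term with two high momenta, use Eq.~(\ref{root}), and then
Eq.~(\ref{schur}) with $u=8p^2$ and $A=\bar\chi\gamma_\sigma^{1/2}\bar\chi$.
Since $A^2\le\bar\chi\gamma_\sigma\bar\chi$,
\[
\int d\nu\,n_\up(\bar\chi f)\,n_\dn(\bar\chi f)\le4K_> .
\]
For a mixed term we have
\beq
n_\dn(\chi f)\le\|\chi f\|^2\le\min\{1,(2\Lambda)^3(\pi s)^{-3/2}\}.
\label{norm}
\eeq
The integral of this bound over $s$ is $12\Lambda^2/\pi<4\Lambda^2$. The
integral of $n_\up(\bar\chi f)$ over $x$ and $k$ counts the up spins outside
the momentum cube, and is at most $K_>^\up/\Lambda^2$. Thus
$\int d\nu\,n_\up(\bar\chi f)n_\dn(\chi f)\le4K_>^\up$, and likewise with the
spins exchanged.

Now $\av V_\rho^{1/2}$ is the norm of $a_\up(f)a_\dn(f)\rho^{1/2}$ in the space
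of $d\nu$-square-integrable functions with Hilbert-Schmidt values. The
triangle inequality gives, in every state,
\beq
\left|\av V^{1/2}-\av{V_<}^{1/2}\right|^2
\le(2+2\sqrt2)^2\av{K_>}\le24\av{K_>}.
\label{tri}
\eeq
Consequently, for $0<\varepsilon\le1$,
\beq
|\av V-\av{V_<}|\le\varepsilon\av{V_<}+\frac{48}{\varepsilon}\av{K_>}.
\label{cut}
\eeq

Let $Z_1$ be the grand partition function of the one-body Hamiltonian
$K-K_>/2$. The variational principle gives
\beq
\frac\beta2\av{K_>}_\rho\le S+D,\qquad D=\ln Z_1-\ln Z_0 .
\label{high}
\eeq
The function $\ln(1+ze^{-\beta e})$ is convex in $e$. Apply Jensen's
inequality to the momentum distribution of each one-body eigenfunction, and
sum with Bessel's inequality~\cite{berezin}. This bounds $\ln Z_1$ by its
phase-space integral. By Weyl's law, $L^{-3}\ln Z_0$ converges to its own
phase-space integral. The two integrands differ only outside the momentum
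cube, so
\beq
\limsup_{L\to\infty}\frac D{L^3}\le(z_\up+z_\dn)
\int_{|p|>\Lambda}\frac{d^3p}{(2\pi)^3}\,e^{-\beta p^2/2}
\le Ce^{-\beta\Lambda^2/4}.
\label{D}
\eeq

These bounds also show that, in the Gibbs state,
\beq
\lim_{L\to\infty}\av V_0/L^3=I.
\label{limit}
\eeq
Indeed, the part with $s\le s_1$ converges by the argument leading to
Eq.~(\ref{hartree}) and dominated convergence. Equation (\ref{tri}) also holds
for the part with $s>s_1$. By Eq.~(\ref{norm}), that part is at most
$C\Lambda^3s_1^{-1/2}\av{N_\up}_0+48\av{K_>}_0$. By Eqs.~(\ref{high}) and
(\ref{D}), this is made arbitrarily small per unit volume by taking first
$\Lambda$ and then $s_1$ large.

\subsection{Low momenta}

Let $\{h_i\}$ be a family of orbitals such that
$\sum_i|\av{h_i,\phi}|^2\le B\|\phi\|^2$ for all $\phi$, and let
$X=\sum_in_\up(h_i)n_\dn(h_i)$. We show that
\beq
|\delta X|\le\frac{B^2}{t}S+3t\av X_0\qquad(0<t\le1/2).
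\label{conc}
\eeq
By monotone convergence it is enough to treat a finite family. The Gram matrix
$\Gamma$ of the vectors $h_i/\sqrt B$ obeys $\Gamma\le1$. Choose vectors $h_i'$
with Gram matrix $1-\Gamma$ in an auxiliary space. Then
$e_i=(h_i/\sqrt B)\oplus h_i'$ are orthonormal. Extend $\rho$ and $\rho_0$ by
the vacuum of the auxiliary modes, which leaves $S$ unchanged. The commuting
occupation numbers $n_{i\sigma}=n_\sigma(e_i)$ can be measured together, and
$Y=\sum_in_{i\up}n_{i\dn}$ has mean $\av X/B^2$ in either state. A measurement
cannot increase the relative entropy, so the classical variational principle
gives
\beq
\theta\av Y_\rho\le S+\ln\av{e^{\theta Y}}_0
\label{dv}
\eeq
for real $\theta$.

Let $\tilde\gamma_\sigma$ be the free one-body density matrix in the modes
$e_i$, and let $q_{i\sigma}$ be its diagonal elements. For a diagonal matrix
$d$ with entries $d_i\ge-1$, Wick's theorem gives
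\[
\Big\langle\prod_i(1+d_in_{i\sigma})\Big\rangle_0
=\det\left(1+\tilde\gamma_\sigma^{1/2}d\,\tilde\gamma_\sigma^{1/2}\right)
\le\exp\sum_id_iq_{i\sigma}.
\]
The spins are independent in $\rho_0$. Apply this bound to the up spins at
fixed $n_{i\dn}$, and then to the down spins. For $|\theta|\le1/2$,
\[
\fl \ln\av{e^{\theta Y}}_0\le
\sum_iq_{i\dn}\left(\exp[(e^\theta-1)q_{i\up}]-1\right)
\le(\theta+3\theta^2)\sum_iq_{i\up}q_{i\dn}
=(\theta+3\theta^2)\av Y_0 .
\]
Here we used $e^v-1\le v+v^2$ for $|v|\le1$, and
$|e^\theta-1|\le1.3|\theta|$. Taking $\theta=\pm t$ in Eq.~(\ref{dv}) proves
Eq.~(\ref{conc}).

We now write $V_<$ as an average of such sums. Fix $s$ and $\tau$, and put
$w=\sqrt s$ and $m=\min(w,\Lambda)$. Take the orbitals $\chi f$ with $(x,k)$ on
the lattice
\[
x\in x_0+(\pi/m)\mathbb Z^3,\qquad k\in k_0+w\mathbb Z^3 .
\]
Let $\eta_k(p)=\chi(p)G_s(p-k)^{1/2}$. Parseval's identity on a momentum cube
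of side $2m$, followed by the Cauchy-Schwarz inequality, gives
\[
\fl \sum_x|\av{\chi f,\phi}|^2\le(2m)^3
\left[\sup_p\sum_{j\in\mathbb Z^3}\eta_k(p+2mj)\right]
\int d^3p\,\eta_k(p)|\hat\phi(p)|^2 .
\]
The bracket is at most $Cw^{-3/2}$. For $m=w$ it is a Gaussian sum with spacing
comparable to the width. For $m=\Lambda$ it has one nonzero term for almost
every $p$. Similarly $\sum_k\eta_k(p)\le Cw^{-3/2}$. We may thus take
$B=C(m/w)^3$, for all $\tau$, $x_0$ and $k_0$.

The integral $\int d^3x\,d^3k/(2\pi)^3$ equals $(w/2m)^3$ times the lattice
sum, averaged over $x_0$ and $k_0$. Also,
\[
\int_0^\infty ds\left(\frac{w}{2m}\right)^3B^2
=C\int_0^\infty ds\,\min\{1,\Lambda^3s^{-3/2}\}=C_1\Lambda^2,
\]
where $C_1$ is an absolute constant. Integrating Eq.~(\ref{conc}) therefore
gives
\beq
|\delta V_<|\le\frac{C_1\Lambda^2}{t}S+3t\av{V_<}_0 .
\label{low}
\eeq

\subsection{The pressure}

Apply Eqs.~(\ref{cut}) and (\ref{high}) to both $\rho$ and $\rho_0$. This gives
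\[
|\delta V|\le2|\delta V_<|+2\varepsilon\av{V_<}_0
+\frac{96}{\beta\varepsilon}(S+2D).
\]
Insert Eq.~(\ref{low}) and choose
\[
\varepsilon=384|\lambda|,\qquad t=8C_1|\lambda|\beta\Lambda^2,\qquad
\beta\Lambda^2=8\ln|\lambda|^{-1}.
\]
The conditions $\varepsilon\le1$ and $t\le1/2$ hold for small $|\lambda|$. We
obtain, for every $\rho$,
\beq
2\beta|\lambda|\,|\delta V|-S\le
\beta|\lambda|(12t+4\varepsilon)\av{V_<}_0+D .
\eeq
By Eq.~(\ref{tri}) and (A), $\av{V_<}_0\le56\av K_0\le CL^3$, uniformly in
$\Lambda$. By Eq.~(\ref{D}), $\limsup D/L^3\le C\lambda^2$. In the limit
$L\to\infty$, the right side of Eq.~(\ref{gibbs}) divided by $L^3$ thus lies
between $0$ and $C\lambda^2\ln|\lambda|^{-1}$. Together with
Eq.~(\ref{limit}), this proves Eq.~(\ref{goal}), and hence (C).

\section{The third virial coefficient and unitarity}

Eliminating $\alpha$ from Eq.~(\ref{bfes}) gives a relation that FES imposes
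for every value of the statistical parameter:
\beq
b_{21}=\frac{b_{11}^2}{\sqrt3}-\frac{b_{11}}{\sqrt6}.
\label{test}
\eeq
It applies equally to the unpolarised one-parameter gas, whose interaction
virial coefficients are $\Delta b_2=b_{11}/2$ and $\Delta b_3=b_{21}$. We test
it on the linked-cluster expansion of Eq.~(\ref{ham}). In this section the
infinite-volume limit is taken term by term, as is usual for virial
coefficients, and $\beta=1$.

At first order, expanding Eq.~(\ref{newton}) gives all the mixed coefficients:
\beq
b_{jl}=\frac{(-1)^{j+l+1}\,2\lambda}{jl\sqrt{j+l}}+O(\lambda^2)
\qquad(j,l\ge1).
\label{first}
\eeq
By Eq.~(\ref{kernel}), the plane-wave matrix element of the interaction is
$v=4\pi^2\lambda/\max(\kappa,\kappa')$. The second-order term of the pressure
is
\bea
\fl P^{(2)}=\frac12\sum_\sigma\int\frac{d^3p}{(2\pi)^3}\,
n^0_\sigma(1-n^0_\sigma)\,\Sigma_\sigma^2\nonumber\\
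+\int\frac{d^3Q\,d^3\kappa\,d^3\kappa'}{(2\pi)^9}\,v^2\,
n_1n_2(1-n_3)(1-n_4)\,\frac{1-e^{-\Delta}}{2\Delta}.
\label{second}
\eea
Here $\Sigma_\sigma(p)=(\lambda/\pi)\int d^3p'\,n^0_{-\sigma}(p')/|p-p'|$ is
the Hartree potential and $\Delta=2(\kappa'^2-\kappa^2)$. The Fermi factors
$n_{1,2}$ are taken at the momenta $Q/2\pm\kappa$, and $n_{3,4}$ at
$Q/2\pm\kappa'$. Labels 1 and 3 have spin up.

We extract the coefficient of $z_\up^2z_\dn$. In the first term only
$\sigma=\dn$ contributes, with
$\Sigma_\dn=\sqrt\pi\,\lambda z_\up\,{\rm erf}(p)/p$ at leading order. Its
contribution to $b_{21}$ is
\beq
2\sqrt\pi\,\lambda^2\int_0^\infty dp\,e^{-p^2}{\rm erf}^2(p)
=\frac\pi3\lambda^2 .
\label{partA}
\eeq
In the second term the additional power of $z_\up$ comes from $n_1$ or from
$n_3$. The two contributions are equal, by the exchange
$\kappa\leftrightarrow\kappa'$. The $Q$ integral is
$\int d^3Q\,e^{-Q^2/2-(Q/2+\kappa')^2}=(4\pi/3)^{3/2}e^{-2\kappa'^2/3}$, and
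the contribution to $b_{21}$ becomes
\[
-\frac{32\lambda^2}{3\sqrt3}\int_0^\infty\!\!\int_0^\infty
\frac{\kappa^2\kappa'^2\,d\kappa\,d\kappa'}{\max(\kappa,\kappa')^2}\;
e^{-2\kappa'^2/3}\,
\frac{e^{-2\kappa^2}-e^{-2\kappa'^2}}{2(\kappa'^2-\kappa^2)}.
\]
Setting $\kappa'=t\kappa$ and integrating over $\kappa$ reduces this to
\beq
-\sqrt3\,\lambda^2\int_0^\infty\frac{dt}{(3+t^2)\max(1,t)^2}
=-\left(\frac1{\sqrt3}+\frac\pi{18}\right)\lambda^2 .
\label{partB}
\eeq
As a check, the same steps applied to the coefficient of $z_\up z_\dn$ give
$\sqrt2\lambda^2$. Thus $b_{11}=-\sqrt2(\lambda-\lambda^2)+O(\lambda^3)$, as
Eq.~(\ref{b11}) requires.

Adding Eqs.~(\ref{first}), (\ref{partA}) and (\ref{partB}), we find
\beq
b_{21}=\frac{g-1}{\sqrt3}+\frac{5\pi}{18}(g-1)^2+O((g-1)^3).
\label{b21}
\eeq
Equations (\ref{b11}) and (\ref{test}) give the same linear term, but require
the quadratic coefficient to be $2/\sqrt3\simeq1.155$. The actual value is
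$5\pi/18\simeq0.873$. This establishes (D).

Finally, consider unitarity. There $b_{11}=\sqrt2$, so matching the second
virial coefficient in three dimensions needs $\alpha=-2$, or $G=-1$. This is
outside the range $G\ge0$ of exclusion statistics. Even if that value is
admitted, Eq.~(\ref{test}) predicts $b_{21}=1/\sqrt3\simeq0.577$. The
three-body calculation of Liu, Hu and Drummond~\cite{liu} gives
$b_3\simeq-0.29095$ for the homogeneous gas, so that
$b_{21}=b_3-3^{-5/2}\simeq-0.355$. No choice of the parameter in
Eq.~(\ref{fes}) reproduces both coefficients, and the FES curves of
refs.~\cite{bms07,bms} should be regarded as phenomenological.

The mechanism proposed in ref.~\cite{bms} thus operates near the free end of
the inverse square family. There the second virial coefficient does fix the
whole equation of state, to first order, through the Haldane-Wu formula. We
have not calculated $\xi$ at the unitary end, $g=0$. Whether the gas is stable
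for all particle numbers in the intervening range $0<g<1/2+1/\sqrt8$ remains
open.

\end{document}
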